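\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mC}{mC}
\DeclareMathOperator{\mS}{mS}
\DeclareMathOperator{\csm}{csm}
\DeclareMathOperator{\ssm}{ssm}

\title[Motivic Chern classes of degeneracy loci]{Motivic Chern classes of symmetric and skew-symmetric degeneracy loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

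\begin{document}

\begin{abstract}
We give closed formulas for the motivic Chern classes of symmetric and skew-symmetric degeneracy loci, solving a problem of Promtapan and Rim\'anyi, and a state sum for arbitrary flagged rank conditions. We also prove their conjecture that the Schur expansions of the Segre-Schwartz-MacPherson classes alternate in sign.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma^\wedge_{n,r}$ and $\Sigma^S_{n,r}$ be the sets of skew-symmetric and of symmetric $n\times n$ matrices of corank $r$. Their equivariant characteristic classes are the universal formulas for the degeneracy loci of bundle maps $A^*\to A$ with the corresponding symmetry. We are concerned with three such classes, each refining the one before:
\begin{itemize}
\item the fundamental class of the closure, found in \cite{JLP,HT};
\item the Chern-Schwartz-MacPherson (CSM) class $\csm$, with its Segre version $\ssm$;
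\item the motivic Chern class $\mC$ in K theory, with its Segre version $\mS$.
\end{itemize}

\subsection{Formulas in cohomology}
The main theorem of Promtapan and Rim\'anyi \cite[Theorem 5.5]{PR} identifies the CSM classes of these loci with explicit symmetrized products, called W-functions. That paper also makes two conjectures on the SSM classes. Conjecture 6.2, on their expansion in SSM classes of matrix Schubert cells, was recently proved by Rim\'anyi \cite{R}. Conjecture 6.1 says that their Schur expansions alternate in sign, and we know of no earlier proof of it. The related local Euler obstructions are calculated in \cite{Z,LR}.

\subsection{Formulas in K theory}
For motivic Chern classes there is an inclusion-exclusion formula with $q$-Euler numbers as coefficients \cite[Theorem 8.2]{PR}. Jeon \cite{J} treats the larger family of vexillary loci, again by resolutions and inclusion-exclusion. Finding a K theory analogue of the W-functions is posed as an open problem in \cite[Section 8.2]{PR}.

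We solve this problem for both symmetry types and all $n,r$ in Theorem \ref{thm:W}. For instance, if $n$ is even, $x_i$ are the inverse K theory Chern roots, and $q=-y$, then
\[
\mC(\Sigma^\wedge_{n,0})=\prod_{i<j}\frac{(1-x_ix_j)(1-qx_ix_j)}{x_j-x_i}\cdot
\Pf\left(\frac{(1-q)x_ix_j(x_j-x_i)}{(1-x_ix_j)(1-qx_ix_j)}\right).
\]
We prove three further results.
\begin{itemize}
\item The classes of all coranks are generated by one Pfaffian in the skew-symmetric case, and by two in the symmetric case (Theorem \ref{thm:Pf}).
\item The SSM classes have explicit alternating expansions in Schur $P$- and $Q$-functions (Theorem \ref{thm:PQ}). This implies \cite[Conjecture 6.1]{PR}.
\item The motivic Chern class of \emph{every} Borel orbit of symmetric or skew-symmetric matrices, vexillary or not, is an explicit state sum (Theorem \ref{thm:B}). To our knowledge this is new for CSM classes too.
\end{itemize}

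\subsection{Related formulas}
Several of our Pfaffians are known as six-vertex partition functions. Up to normalization, the one displayed above is Kuperberg's \cite{K}, and its one-parameter refinement occurs in a Littlewood identity of Betea, Wheeler and Zinn-Justin \cite{BWZ}. The one for $\Sigma^S_{n,0}$ is the case $a=-c=q^{-1/2}$ of a Pfaffian of Garbali, de Gier, Mead and Wheeler \cite{GGMW}. Identifying a Pfaffian by specializing its variables is the standard method of that subject, and it is also used in \cite{R}.

The state sum combines the Hecke algebra module of Lusztig and Vogan \cite{LV} (see \cite{DV} for its Hodge theory) with the argument behind restriction formulas for Schubert cells \cite{Su}. Its closest precedents are the involution pipe dream formulas for fundamental classes \cite{HMP} and the pipe dream formula for CSM classes of ordinary matrix Schubert cells \cite{KZ}.

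\subsection{Plan of the paper}
Sections \ref{sec:reps} and \ref{sec:mC} introduce the orbits and the classes. In Section \ref{sec:int} we characterize the motivic Segre classes by interpolation, and in Section \ref{sec:W} we solve the interpolation problem. Section \ref{sec:comb} passes to cohomology and proves the sign conjecture. Section \ref{sec:B}, which depends only on Sections \ref{sec:reps} and \ref{sec:mC}, treats the Borel orbits. Section \ref{sec:fut} records what remains open.

\medskip
\noindent{\bf Notation.} We work over $\C$. We write $[n]=\{1,\ldots,n\}$, $\bar I=[n]-I$, and $(z;q^2)_k=\prod_{a=0}^{k-1}(1-zq^{2a})$. The symmetric group is $\mathfrak S_n$.

\section{The representations and their orbits}\label{sec:reps}

Let the diagonal torus $T\subset\GL_n$ act on the basis vector $e_i\in\C^n$ with character $x_i$. Let $V$ be the space of skew-symmetric, or of symmetric, forms on $\C^n$. The coordinate function $X_{ij}$ on $V$ has character $x_ix_j$; thus $x_i=1/\alpha_i$ in the notation of \cite[Section 8.2]{PR}. We omit the superscripts $\wedge,S$ from statements valid in both cases. A primed product runs over $i<j$ in the skew-symmetric case and over $i\le j$ in the symmetric case. Put
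\[
D_I=\sideset{}{'}\prod_{i,j\in I}(1-qx_ix_j),\qquad E_I=\sideset{}{'}\prod_{i,j\in I}(1-x_ix_j).
\]
\begin{itemize}
\item The $\GL_n$-orbits are the $\Sigma_{n,r}$ with $0\le r\le n$, where $n-r$ is even in the skew-symmetric case. For other $r$ the set is empty. The codimension $d(r)$ is $\binom r2$ for $\Sigma^\wedge_{n,r}$ and $\binom{r+1}2$ for $\Sigma^S_{n,r}$.
\item The orbits of the upper triangular Borel subgroup are the sets
\[
\Omega_\pi=\{X\in V:\ \rk X_{[i]\times[j]}=\rk\pi_{[i]\times[j]}\text{ for all }i,j\},
\]
where $\pi$ is a symmetric $0$-$1$ matrix with at most one $1$ in each row, and with zero diagonal in the skew-symmetric case \cite{Sz}.
\end{itemize}
Restricting equivariant classes from either group to $T$ loses nothing, so we work $T$-equivariantly.

\section{Motivic Chern classes}\label{sec:mC}

\subsection{Basic properties}
Let $M$ be a smooth quasi-projective $T$-variety, and $\mathcal V(M)$ the Grothendieck group of quasi-projective $T$-varieties over $M$. An equivariant map $f$ induces $f_!$ (composition) and $f^*$ (fiber product). Write $\lambda_y(A)=\sum y^i\Lambda^iA$. The motivic Chern class $\mC:\mathcal V(M)\to K_T(M)[q]$ has the following properties \cite{BSY,FRW,AMSS1}.
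\begin{enumerate}[(i)]
\item It is additive, and multiplicative for exterior products.
\item $\mC[\mathrm{id}_M]=\lambda_{-q}(T^*M)$.
\item $\mC(f_!\phi)=f_*\mC(\phi)$ for proper $f$.
\item $\mC(f^*\phi)=\lambda_{-q}(T_f^*)\,f^*\mC(\phi)$ for smooth $f$ with relative tangent bundle $T_f$.
\end{enumerate}
For a fixed point $p\in M$ let $\mS(\phi)_p=\mC(\phi)|_p/\lambda_{-q}(T^*_pM)$. By (iv),
\begin{equation}\label{eq:smooth}
\mS(f^*\phi)_p=\mS(\phi)_{f(p)}\qquad\text{if $f$ is smooth at $p$}.
\end{equation}
By (iii), pushing forward along a closed embedding with normal bundle $N$ multiplies $\mS(\phi)_p$ by $\lambda_{-1}(N_p^*)/\lambda_{-q}(N_p^*)$. If $f$ is smooth and proper and its fiber $Y$ over $p$ has finitely many fixed points, then (iii) and the localization theorem give
\begin{equation}\label{eq:loc}
\mS(f_!\phi)_p=\sum_{p'\in Y^T}\mS(\phi)_{p'}\,\frac{\lambda_{-q}(T^*_{p'}Y)}{\lambda_{-1}(T^*_{p'}Y)}.
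\end{equation}
For $\Sigma\subset V$ we write $\mS(\Sigma)=\mS[\Sigma]_0=\mC(\Sigma)/D_{[n]}$, and we abbreviate $\mS_{n,r}=\mS(\Sigma_{n,r})$.

The same statements hold for CSM and SSM classes of constructible functions \cite{O}, with the total Chern class $c(A)$ in place of $\lambda_{-q}(A^*)$ and the Euler class $e(A)$ in place of $\lambda_{-1}(A^*)$.

\subsection{Double covers}
This subsection is needed only in Section \ref{sec:B}. Let $g:Z\to M$ be a smooth $T$-variety mapping to $M$. For an equivariant \'etale double cover $L\to Z$ put $[Z,L]=[L]-[Z]$. The trivial cover gives $[Z]$. We multiply double covers as $\{\pm1\}$-torsors.

\begin{lemma}\label{lem:cover}
Let $M$ be a partial flag variety or a representation of $T$.
\begin{enumerate}[(a)]
\item $\mC([Z,L_1]\times_Z\cdots\times_Z[Z,L_m])=\mC[Z,L_1\cdots L_m]$, where the fiber product is extended multilinearly.
\item If every non-empty fiber of $g$ is a copy of $\C^*$ over which $L$ is connected, then $\mC[Z,L]=0$.
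\end{enumerate}
\end{lemma}

\begin{proof}
First forget $T$. By \cite{BSY}, $\mC$ factors through the homomorphism $[Z]\mapsto[g_!\Q_Z]$ to the Grothendieck group of mixed Hodge modules on $M$. The direct image of $\Q_L$ on $Z$ is $\Q_Z\oplus\mathbb L$ with $\mathbb L$ of rank one, so $[Z,L]$ maps to $[g_!\mathbb L]$. Both classes in (a) therefore map to $[g_!(\mathbb L_1\otimes\cdots\otimes\mathbb L_m)]$. In (b) we have $g_!\mathbb L=0$, because a non-trivial rank one local system on $\C^*$ has no compactly supported cohomology.

Now apply this to the associated varieties over $M_k=((\C^k-0)^n\times M)/T$. If $\phi_k$ is the class associated with $\phi\in\mathcal V(M)$, then $\mC(\phi_k)$ is the image of $\mC(\phi)$ in $K(M_k)[q]$ multiplied by $\lambda_{-q}(T^*(\mathbb P^{k-1})^n)$. Indeed, (ii) and (iii) show this for smooth varieties proper over $M$, and these generate $\mathcal V(M)$. The extra factor has constant term $1$ in $q$, so it is not a zero divisor. Finally, $K_T(M)$ is a free $K_T(\mathrm{pt})$-module and $K(M_k)$ is its quotient by the elements $(1-x_i)^k$. Hence a class that vanishes in every $K(M_k)$ is zero.
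\end{proof}

\section{Interpolation characterization of motivic Segre classes}\label{sec:int}

\subsection{A recursion}
We use the fibered resolution of \cite[Section 4]{PR}, but push forward only the part that lies over the orbit.

\begin{proposition}\label{prop:rec}
We have $\sum_r\mS_{n,r}=1$ and
\begin{equation}\label{eq:rec}
\mS_{n,r}=\sum_{I\subset[n],\,|I|=r}\mS_{n-r,0}(x_{\bar I})\,\frac{E_I}{D_I}\prod_{i\in I}\prod_{j\in\bar I}\frac{(1-x_ix_j)(x_j-qx_i)}{(1-qx_ix_j)(x_j-x_i)}.
\end{equation}
\end{proposition}

\begin{proof}
The first claim is additivity. In $\Gr_r(\C^n)\times V$ consider the subbundle $Z=\{(U,X):U\subset\ker X\}$. Its open subset $Z^\circ=\{U=\ker X\}$ projects isomorphically onto $\Sigma_{n,r}$. Near the fixed point $(\langle e_i:i\in I\rangle,0)$, restricting $X$ to $\langle e_j:j\in\bar I\rangle$ is a smooth map on $Z$, and $Z^\circ$ is the preimage of the non-degenerate forms. The conormal characters of $Z$ at this point are the $x_ix_j$ with $i$ or $j$ in $I$. The cotangent characters of the Grassmannian are the $x_i/x_j$ with $i\in I$, $j\in\bar I$. Now apply \eqref{eq:smooth} and \eqref{eq:loc}.
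\end{proof}

\subsection{Admissible sequences}
In the next definition $n$ runs through all non-negative integers in the symmetric case, and through those of a fixed parity in the skew-symmetric case.

\begin{definition}
A sequence of rational functions $F_n(x_1,\ldots,x_n)$ over a field containing $\Q(q)$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $D_{[n]}F_n$ is a symmetric polynomial, and $F_n$ stays finite as $x_n\to\infty$;
\item[(A2)] $F_n(x_1,\ldots,x_{n-2},t,1/t)=F_{n-2}(x_1,\ldots,x_{n-2})$ for $n\ge2$;
\item[(A3)] in the symmetric case, $F_n(x_1,\ldots,x_{n-1},\pm1)=F_{n-1}(x_1,\ldots,x_{n-1})$ for $n\ge1$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:int}
For each $r$ the sequence $(\mS_{n,r})_n$ is admissible, and for $n\ge 1$
\begin{equation}\label{eq:zero}
\mS_{n,r}(x_1,\ldots,x_{n-1},0)=\mS_{n-1,r-1}(x_1,\ldots,x_{n-1}).
\end{equation}
Every admissible sequence satisfies $F_n=\sum_rF_r(0,\ldots,0)\mS_{n,r}$.
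\end{theorem}

\begin{proof}
We prove (A1)--(A3) and \eqref{eq:zero} by induction on $n$. It suffices to treat $r\ge1$, since the case $r=0$ then follows from $\sum_r\mS_{n,r}=1$. For $r\geq 1$ the induction hypothesis applies to the right side of \eqref{eq:rec}.

After multiplication by $D_{[n]}$ this side is symmetric and has at most simple poles along $x_i=x_j$, so it is a polynomial. Each term of \eqref{eq:rec} stays finite as $x_n\to\infty$. This proves (A1).

At $(x_{n-1},x_n)=(t,1/t)$ only the terms with $n-1,n\in\bar I$ survive. In these the factors indexed by $(i,n-1)$ and $(i,n)$ have product $1$, which proves (A2). In the symmetric case, at $x_n=\pm1$ only the terms with $n\in\bar I$ survive, and the factors indexed by $(i,n)$ equal $1$. This proves (A3). At $x_n=0$ the terms with $n\in\bar I$ vanish by induction, and in the other terms all factors involving $x_n$ equal $1$. This proves \eqref{eq:zero}.

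By \eqref{eq:zero} we have $\mS_{n,r}(0)=\delta_{nr}$. So $G_n=F_n-\sum_rF_r(0)\mS_{n,r}$ is admissible and $G_n(0)=0$. Suppose $G_m=0$ for $m<n$. By (A2), (A3) and symmetry, the square-free polynomial $E_{[n]}$ divides $D_{[n]}G_n$. Since $E_{[n]}$ and $D_{[n]}$ have the same degree in each variable, (A1) shows that the quotient is a constant. This constant is $G_n(0)=0$.
\end{proof}

\section{Interpolation formula for motivic Chern classes}\label{sec:W}

\subsection{The W-functions}
Let $\Delta_{ij}=(1-x_ix_j)(1-qx_ix_j)/(x_j-x_i)$.

\begin{definition}\label{def:W}
Put $W^\wedge_2=(1-q)x_1x_2$, $W_1^S=(1-q)x_1^2$, and
\[
W_2^S=(1-q)x_1x_2\big((1-qx_1^2)(1-qx_2^2)-(1-q)(1-x_1x_2)\big).
\]
For $k\geq 0$ (even in the skew-symmetric case) and $m=\lfloor k/2\rfloor$ let
\[
W_k=\frac1{2^mm!}\sum_{\tau\in\mathfrak S_k}\tau\left(\prod_{1\le i<j\le k}\Delta_{ij}\ \prod_{i=1}^m\frac{W_2(x_{2i-1},x_{2i})}{\Delta_{2i-1,2i}}\cdot W_1(x_k)\right),
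\]
where the last factor is omitted if $k$ is even. The \emph{motivic W-function} is
\[
W_{n,r}=\sum_{I\subset[n],\,|I|=r}W_{n-r}(x_{\bar I})\,E_I\prod_{i\in I}\prod_{j\in\bar I}\frac{(1-x_ix_j)(x_j-qx_i)}{x_j-x_i}.
\]
\end{definition}

\begin{example}
With $c_k$ the elementary symmetric polynomials of the $x_i$, we have
\begin{align*}
W^S_{2,1}&=(1-q)(1-c_2)\big(c_1^2-(1+q)c_2(1+c_2)\big),\\
W^\wedge_{4,0}&=(1-q)^2c_4\big((1+q+q^2)(1+qc_4+q^2c_4^2)-q(1+q)c_2(1+qc_4)+q^2(c_1c_3-c_4)\big).
\end{align*}
\end{example}

\subsection{Pfaffian generating functions}
Consider the following three cases. The last column is used only in the proof.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|c|c}
\text{case}&\text{type}&\kappa(r)&g(u,v)&h(s,t)\\ \hline
1&\wedge&r/2&1&\dfrac{1-qs}{1-s}\\
2&S&\lfloor r/2\rfloor&\dfrac{(1-u^2)(1-v^2)}{(1-qu^2)(1-qv^2)}&\dfrac{1-t}{1-qt}\\
3&S&\lceil r/2\rceil&1+\dfrac{(1-q)^2uv}{(1-qu^2)(1-qv^2)}&\dfrac{1-q^2s}{1-qs}
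\end{array}
\]
Let $z$ be a variable, and put
\[
\Gamma(u,v)=\frac{v-u}{1-uv}-z\,\frac{v-u}{1-quv}\,g(u,v).
\]

\begin{theorem}\label{thm:Pf}
In each of the three cases, for even $n$,
\begin{equation}\label{eq:Pf}
\sum_r(z;q^2)_{\kappa(r)}\,\mS(\Sigma_{n,r})=\prod_{1\le i<j\le n}\frac{1-x_ix_j}{x_j-x_i}\cdot\Pf\big(\Gamma(x_i,x_j)\big)_{i,j\in[n]}.
\end{equation}
\end{theorem}

The polynomials $(z;q^2)_k$ are linearly independent, so case 1 determines every $\mS(\Sigma^\wedge_{n,r})$, and cases 2 and 3 together determine every $\mS(\Sigma^S_{n,r})$. By Theorem \ref{thm:int}, the formulas for matrices of odd size follow by putting $x_n=0$ in case 1 and $x_n=1$ in cases 2 and 3.

\begin{proof}
Let $F_n$ be the right side of \eqref{eq:Pf}. We show that it is part of an admissible sequence, and then calculate its value at the origin.

In each term of the Pfaffian, the denominator divides $D_{[n]}\prod_{i<j}(1-x_ix_j)$. The Pfaffian is antisymmetric in the $x_i$, so $D_{[n]}F_n$ is a symmetric polynomial. All factors and matrix entries stay finite as $x_n\to\infty$, so (A1) holds. At $(x_{n-1},x_n)=(t,1/t)$ the factor $1-x_{n-1}x_n$ kills all terms that do not contain $\Gamma(x_{n-1},x_n)$. Moreover $\frac{1-uv}{v-u}\Gamma(u,v)=1$ when $uv=1$, and
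\[
\frac{(1-x_it)(1-x_i/t)}{(t-x_i)(1/t-x_i)}=1.
\]
This proves (A2).

Next we claim that
\begin{equation}\label{eq:H}
\Gamma(u,v)=v(1-u^2)H(u^2,v^2)-u(1-v^2)H(v^2,u^2),\qquad H(s,t)=\frac1{1-st}-\frac{z\,h(s,t)}{1-q^2st}.
\end{equation}
This follows from
\[
\frac{v-u}{1-cuv}=\frac{v(1-cu^2)-u(1-cv^2)}{1-c^2u^2v^2}\qquad(c=1,q),
\]
together with $(1-qs)^2-(1-q)^2s=(1-s)(1-q^2s)$ in case 3.

In cases 2 and 3 define $F_{2m-1}(x)=F_{2m}(x,1)$. By \eqref{eq:H},
\[
\Gamma(u,\pm1)=\pm F_1(u),\qquad F_1(u)=(1-u^2)H(u^2,1)=\begin{cases}1&\text{in case 2,}\\ 1-z\frac{1-u^2}{1-qu^2}&\text{in case 3.}\end{cases}
\]
At $x_{2m}=\pm1$ each of the $2m-1$ factors $(1-x_ix_{2m})/(x_{2m}-x_i)$ equals $\pm1$. Hence $F_{2m}(x,-1)=F_{2m}(x,1)$. It also follows that for odd $n$ the function $F_n$ is given by the right side of \eqref{eq:Pf}, with the matrix bordered by a last column $(F_1(x_i))_i$ and the corresponding last row. So (A1) holds for odd $n$ by the argument above, and (A2) is inherited from even $n$. Finally,
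\[
F_{2m-1}(x,\pm1)=F_{2m}(x,\pm1,1)=F_{2m}(x,1,1)=F_{2m-2}(x).
\]
Thus the sequence is admissible in all three cases.

It remains to show that $F_n(0)=(z;q^2)_{\kappa(n)}$. Expand $\Gamma=\sum\Gamma_{ab}u^av^b$ and $H=\sum H_{ab}s^at^b$. The minor summation formula says
\[
\Pf(\Gamma(x_i,x_j))=\sum_{|J|=n}\det(x_i^a)_{i\in[n],\,a\in J}\ \Pf(\Gamma_{ab})_{a,b\in J}.
\]
After division by $\prod_{i<j}(x_j-x_i)$ only $J=\{0,\ldots,n-1\}$ contributes at the origin. By \eqref{eq:H} we have $\Gamma_{ab}=0$ if $a+b$ is even, so
\[
F_{2m}(0)=\det(\Gamma_{2a,2b+1})_{0\le a,b<m}=\det(H_{ab})_{0\le a,b<m}.
\]
The second equality holds because multiplication by $1-s$ is a unipotent row operation. In the same way, $F_{2m-1}(0)$ is the last determinant with its last column replaced by the first $m$ Taylor coefficients of $H(s,1)$.

In each case $h$ depends on one variable and has constant term $1$. So $(H_{ab})$ is triangular with diagonal entries $1-zq^{2a}$, and $F_{2m}(0)=(z;q^2)_m$. In case 2 the matrix is upper triangular. Since $h(s,1)=0$, the replacement turns its last row into $(0,\ldots,0,1)$, and $F_{2m-1}(0)=(z;q^2)_{m-1}$. In case 3 we have $H_{ab}=0$ for $b>a$. The new column is then the sum of the $m$ old columns, and $F_{2m-1}(0)=(z;q^2)_m$. Theorem \ref{thm:int} completes the proof.
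\end{proof}

\subsection{Motivic Chern classes as W-functions}

\begin{theorem}\label{thm:W}
For all orbits, $\mC(\Sigma^\wedge_{n,r})=W^\wedge_{n,r}$ and $\mC(\Sigma^S_{n,r})=W^S_{n,r}$.
\end{theorem}

\begin{proof}
Put $z=1$ in cases 1 and 3. Then $(z;q^2)_{\kappa(r)}=0$ for $r>0$, so $\mS_{k,0}=F_k$ by the preceding proof, including odd $k$ in case 3. At $z=1$ we have
\[
\Gamma(x_1,x_2)=\frac{x_2-x_1}{1-x_1x_2}\cdot\frac{W_2}{D_{[2]}},\qquad F_1=\frac{W^S_1}{D_{[1]}}.
\]
Expanding the (bordered) Pfaffian as a sum over $\mathfrak S_k$ gives $D_{[k]}F_k=W_k$. This is the theorem for $r=0$. The general case is \eqref{eq:rec} multiplied by $D_{[n]}$.
\end{proof}

\section{Algebraic combinatorics of the SSM classes}\label{sec:comb}

Let $a_i$ be the cohomological Chern roots, so that the weights of $V$ are $a_i+a_j$. The proof of Proposition \ref{prop:rec} applies to $\ssm_{n,r}=\ssm(\Sigma_{n,r})$. The resulting recursion is the limit of \eqref{eq:rec} under
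\begin{equation}\label{eq:lim}
x_i=e^{-\epsilon a_i},\qquad q=e^{-\epsilon},\qquad\epsilon\to0.
\end{equation}
By induction $\mS_{n,r}$ tends to $\ssm_{n,r}$. In particular Theorem \ref{thm:W} recovers the classes calculated in \cite[Theorem 5.5]{PR}.

\subsection{Expanding the Pfaffians}
Define
\[
N_l=\sum_{I\subset[n],\,|I|=l}\ \sideset{}{'}\prod_{i,j\in I}\frac{a_i+a_j}{1+a_i+a_j}\prod_{i\in I}\prod_{j\in\bar I}\frac{a_i+a_j}{a_i-a_j}.
\]
Let $\Lambda(r)$ be the set of $l$ with $r\le l\le n$ and $l\equiv r\pmod 2$, except that the parity condition is dropped in the symmetric case when $r$ is even.

\begin{proposition}\label{prop:N}
We have $\displaystyle\ssm_{n,r}=\sum_{l\in\Lambda(r)}(-1)^{d(l)-d(r)}\binom{\lfloor l/2\rfloor}{\lfloor r/2\rfloor}N_l$.
\end{proposition}

\begin{proof}
Let $\gamma_i=1$ in the skew-symmetric case and $\gamma_i=2a_i/(1+2a_i)$ in the symmetric case. Put
\[
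A_{ij}=\frac{a_i-a_j}{a_i+a_j},\qquad B_{ij}=\gamma_i\gamma_j\frac{a_i-a_j}{1+a_i+a_j}.
\]
Under \eqref{eq:lim}, $\Gamma(x_i,x_j)$ tends to $A_{ij}-zB_{ij}$ in cases 1 and 2, and to $A_{ij}-zB_{ij}-z(\gamma_i-\gamma_j)$ in case 3. In the exterior algebra on $\xi_1,\ldots,\xi_n$ let
\[
A=\sum_{i<j}A_{ij}\xi_i\xi_j,\qquad B=\sum_{i<j}B_{ij}\xi_i\xi_j,\qquad\eta=\sum\xi_i,\qquad\zeta=\sum\gamma_i\xi_i.
\]
Schur's identity $\Pf(A_{ij})=\prod_{i<j}A_{ij}$, together with its specialization where the last variable is $0$, gives the first of the identities
\[
e^A(1+\eta)=\sum_I\prod_{i<j\in I}A_{ij}\cdot\xi_I,\qquad
e^B(1+\zeta)=\sum_I\prod_{i\in I}\gamma_i\prod_{i<j\in I}\frac{a_i-a_j}{1+a_i+a_j}\cdot\xi_I.
\]
The second follows from it by substituting $a_i+\frac12$ for $a_i$ and $\gamma_i\xi_i$ for $\xi_i$. Multiply the degree $l$ part of the second expression by the first. The coefficient of $\xi_1\cdots\xi_n$ in this product is $N_l\prod_{i<j}A_{ij}$.

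The limits of our Pfaffians are the coefficients of $\xi_1\cdots\xi_n$ in $e^{-zB}e^A$ and in $e^{-zB}(1-z\zeta\eta)e^A$. So for even $n$ Theorem \ref{thm:Pf} becomes
\begin{align}
\sum_r(1-z)^{\lfloor r/2\rfloor}\ssm_{n,r}&=\sum_{k\ge 0}(-z)^kN_{2k}&&\text{(cases 1, 2)},\label{eq:fl}\\
\sum_r(1-z)^{\lceil r/2\rceil}\ssm_{n,r}&=\sum_{k\ge 0}(-z)^k(N_{2k}-zN_{2k+1})&&\text{(case 3)}.\label{eq:ce}
\end{align}
In the symmetric case these identities hold for odd $n$ as well: set the last variable equal to $0$ and use (A3). Subtracting \eqref{eq:fl} from \eqref{eq:ce} and dividing by $-z$ gives
\begin{equation}\label{eq:odd}
\sum_{r\text{ odd}}(1-z)^{\lfloor r/2\rfloor}\ssm_{n,r}=\sum_{k\ge0}(-z)^kN_{2k+1}.
\end{equation}
The corresponding sum over even $r$ is then $\sum_k(-z)^k(N_{2k}-N_{2k+1})$.

Identity \eqref{eq:odd} also holds in the skew-symmetric case for odd $n$. To see this, put $x_{n+1}=0$ in \eqref{eq:Pf} for size $n+1$, and use \eqref{eq:zero} and $\Gamma(u,0)=-(1-z)u$. After division by $1-z$, the limit \eqref{eq:lim} involves the Pfaffian of $(A_{ij}-zB_{ij})$ bordered by $1$'s. This is the top coefficient of $e^{-zB}\zeta e^A$, which gives \eqref{eq:odd}.

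Now write $-z=(1-z)-1$ and compare the coefficients of the powers of $1-z$. The signs are as stated because $d(l)\equiv\lfloor l/2\rfloor$ modulo $2$ in the skew-symmetric case, and $d(l)\equiv\lceil l/2\rceil$ in the symmetric case.
\end{proof}

\subsection{Schur $P$- and $Q$-expansions}
For $\nu=(\nu_1>\cdots>\nu_l>0)$ with $l\le n$, Schur's functions are
\begin{equation}\label{eq:P}
P_\nu=\frac1{(n-l)!}\sum_{\tau\in\mathfrak S_n}\tau\left(a_1^{\nu_1}\cdots a_l^{\nu_l}\prod_{i=1}^l\prod_{j=i+1}^n\frac{a_i+a_j}{a_i-a_j}\right),\qquad Q_\nu=2^lP_\nu,
\end{equation}
see \cite[Chapter III]{M}. They are non-negative combinations of Schur functions \cite{St}. If $\nu_l=0$ and $n-l$ is even, then the expression for $P_\nu$ equals $P_{\nu_1,\ldots,\nu_{l-1}}$. This follows from the identity $\sum_{i\in J}\prod_{j\in J-i}\frac{a_i+a_j}{a_i-a_j}=1$ for $|J|$ odd.

Let $b(m,j)$ be the coefficient of $a^m$ in $(a/(1-a))^j$. It equals $\binom{m-1}{j-1}$ if $m,j\ge1$, and $\delta_{mj}$ otherwise. Define the finite sums
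\begin{align*}
\psi^\wedge_\nu&=\sum_{\mu\text{ with even columns}}\det\big(b(\nu_i,\mu_k+l-k)\big)_{i,k\in[l]},\\
\psi^S_\nu&=\sum_{\mu}\det\big(b(\nu_i,\mu_k+l-k+1)\big)_{i,k\in[l]},
\end{align*}
where $\mu$ runs through partitions with at most $l$ parts. These are the coefficients of the Segre classes of $\Lambda^2$ and $S^2$ studied in \cite{LLT,P}. They are non-negative, because all minors of Pascal's triangle are non-negative \cite{GV}.

\begin{theorem}\label{thm:PQ}
For all orbits,
\begin{align*}
\ssm(\Sigma^\wedge_{n,r})&=\sum_{l\in\Lambda(r)}\binom{\lfloor l/2\rfloor}{\lfloor r/2\rfloor}\sum_{\nu_1>\cdots>\nu_l\ge0}(-1)^{|\nu|-d(r)}\,\psi^\wedge_\nu\,P_\nu,\\
\ssm(\Sigma^S_{n,r})&=\sum_{l\in\Lambda(r)}\binom{\lfloor l/2\rfloor}{\lfloor r/2\rfloor}\sum_{\nu_1>\cdots>\nu_l\ge1}(-1)^{|\nu|-d(r)}\,\psi^S_\nu\,Q_\nu.
\end{align*}
Hence the coefficient of the Schur function $s_\lambda$ in $\ssm(\Sigma_{n,r})$ is zero or has sign $(-1)^{|\lambda|-d(r)}$. That is, \cite[Conjecture 6.1]{PR} is true.
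\end{theorem}

\begin{proof}
Put $t_i=a_i/(1-a_i)$ for $i\in[l]$. Then
\[
\frac{a_i-a_j}{1-a_i-a_j}=\frac{t_i-t_j}{1-t_it_j},\qquad\frac{a_i}{1-2a_i}=\frac{t_i}{1-t_i}.
\]
By Littlewood's identities \cite[I.5, Examples 4, 5]{M}, the sum of the $s_\mu(t)$ over $\mu$ with even columns is $\prod_{i<j}(1-t_it_j)^{-1}$. The sum over all $\mu$ is this product times $\prod_i(1-t_i)^{-1}$. Multiply by $\prod_{i<j}(t_i-t_j)$, and in the second case also by $\prod_i t_i$. The Cauchy-Binet formula then gives
\[
\prod_{i<j}\frac{a_i-a_j}{1-a_i-a_j}=\sum_\nu\psi^\wedge_\nu\det(a_i^{\nu_k}),\qquad
\prod_i\frac{a_i}{1-2a_i}\prod_{i<j}\frac{a_i-a_j}{1-a_i-a_j}=\sum_\nu\psi^S_\nu\det(a_i^{\nu_k}).
\]
The numerators on the left have degree $d(l)$. Replace $a$ by $-a$, substitute in the definition of $N_l$, and compare with \eqref{eq:P}. We obtain
\[
N^\wedge_l=\sum_\nu(-1)^{|\nu|-d(l)}\psi^\wedge_\nu P_\nu\quad(n-l\text{ even}),\qquad
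N^S_l=\sum_\nu(-1)^{|\nu|-d(l)}\psi^S_\nu Q_\nu.
\]
Proposition \ref{prop:N} now gives both formulas. The last assertion follows from $\psi_\nu\ge0$ and the Schur positivity of $P_\nu$.
\end{proof}

\begin{example}
We have
\begin{align*}
\ssm(\Sigma^\wedge_{n,4})&=P_{321}-3P_{421}+(6P_{521}+4P_{431})-\cdots,\\
\ssm(\Sigma^S_{n,2})&=Q_{21}-3Q_{31}+(7Q_{41}+3Q_{32})-\cdots.
\end{align*}
\end{example}

\begin{remark}
The coefficients in Proposition \ref{prop:N} form the inverse of the matrix of local Euler obstructions found in \cite{Z,LR}. Those results and the positivity theorem of \cite{AMSS2} offer another route to the signs, in the direction suggested in \cite[Section 6]{PR}. The passage from Segre classes to $P$- and $Q$-functions by push-forward goes back to Pragacz \cite{P}.
\end{remark}

\section{Flagged degeneracy loci}\label{sec:B}

\subsection{The state sum}
A \emph{state} is a pair $\sigma=(w,J)$, where $w\in\mathfrak S_{2n}$ is an involution and $J$ is a set of fixed points of $w$. In the skew-symmetric case $w$ must have no fixed points.

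The \emph{initial weight} of $\sigma$ is $0$ unless $w$ preserves each pair $\{2i-1,2i\}$. If it does, the initial weight is $1$ in the skew-symmetric case. In the symmetric case it is the product over $i\in[n]$ of
\[
\begin{cases}1-x_i^2&\text{if }w(2i-1)=2i,\\ (1-q)x_i&\text{if exactly one of $2i-1,2i$ is in $J$},\\ (1-q)x_i^2&\text{otherwise.}\end{cases}
\]

Let $C=\{k,k+1\}$, and let $s$ be the transposition of $k$ and $k+1$. The next table lists the \emph{steps} from $\sigma=(w,J)$ at position $k$ with parameter $u$. Here $\triangle$ denotes symmetric difference.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{condition}&\text{next state}&\text{weight}\\ \hline
sws\ne w,\ w(k)<w(k+1)&\sigma&(1-q)u\\
&(sws,sJ)&1-u\\ \hline
sws\ne w,\ w(k)>w(k+1)&\sigma&1-q\\
&(sws,sJ)&q(1-u)\\ \hline
w(k)=k+1,\text{ skew-symmetric case}&\sigma&1-qu\\ \hline
w(k)=k+1,\text{ symmetric case}&\sigma&2-q-u\\
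&(ws,J)&(q-1)(1-u)\\
&(ws,J\cup C)&(q-1)(1-u)\\ \hline
w\text{ fixes }k\text{ and }k+1,\ |J\cap C|\ne1&\sigma&(1-q)u\\
&(w,J\triangle C)&u-1\\
&(ws,J-C)&1-u\\ \hline
w\text{ fixes }k\text{ and }k+1,\ |J\cap C|=1&\sigma&u-q
\end{array}
\]

\begin{definition}
A \emph{path} starts at any state and makes one step for each pair $(i,j)$ with $1\le i<j\le n$, in the order
\[
(1,2);\quad(2,3),(1,3);\quad\ldots;\quad(n-1,n),\ldots,(1,n).
\]
The step for $(i,j)$ has position $k=i+j-1$ and parameter $u=x_ix_j$. The \emph{weight} of the path is the initial weight of its first state times the weights of its steps.
\end{definition}

\begin{theorem}\label{thm:B}
For every Borel orbit, $\mC(\Omega_\pi)$ is the sum of the weights of the paths that end in a state $(w,\emptyset)$ such that $\pi$ is the upper left $n\times n$ corner of the permutation matrix of $w$.
\end{theorem}

\begin{example}\label{ex:B}
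In the symmetric case let $n=2$ and let $\pi$ be the identity, so $\Omega_\pi=\{X_{11}\ne0,\ \det X\ne0\}$. There is one step, at $k=2$. The contributing paths start at $(\mathrm{id},\emptyset)$, $((34),\emptyset)$ and $(\mathrm{id},\{2,3\})$. Their weights add up to
\[
\mC(\Omega_\pi)=(1-q)^2x_1x_2\big(x_1^2(1-qx_2^2)-(1-x_1x_2)\big).
\]
\end{example}

\subsection{Orbits in the flag variety}
Give $\C^{2n}$ a basis $e_1,\ldots,e_n,f_1,\ldots,f_n$ and the form $\beta$, of the same symmetry type as $V$, with $\beta(e_i,f_j)=\delta_{ij}$ and $\beta(e_i,e_j)=\beta(f_i,f_j)=0$. Let $T$ act on $f_i$ with character $1/x_i$. Then $T$ lies in the isometry group $G$ of $\beta$.

The $G$-orbits $\OO_w$ in the variety $\Fl$ of complete flags in $\C^{2n}$ are indexed by the involutions above \cite{RS}. A flag $F$ lies in $\OO_w$ if it has an adapted basis $v_1,\ldots,v_{2n}$ with $\beta(v_a,v_b)=\delta_{b,w(a)}$ for $a\le b$. If $w(a)=a$, then $v_a$ is a unit vector of $F_a\cap F_{a-1}^\perp$, and this determines it modulo $F_{a-1}$ up to sign. The choice of sign is a $G$-equivariant double cover $L_a$ of $\OO_w$. For a state $\sigma=(w,J)$ put
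\[
[\sigma]=\Big[\OO_w,\prod_{a\in J}L_a\Big]\in\mathcal V(\Fl).
\]
Let $\rho$ be the $\mathbb P^1$-bundle that forgets $F_k$, and let $\theta=\rho^*\rho_!$. We write $\equiv$ for equality after applying $\mC$. The next lemma is the Lusztig-Vogan calculation in our setting.

\begin{lemma}\label{lem:hecke}
For every state $\tau$,
\[
(1-u)\,\theta[\tau]+(u-q)[\tau]\equiv\sum_\sigma\mathrm{wt}(\sigma\to\tau)[\sigma],
\]
where $\mathrm{wt}$ is the weight of the step at position $k$ with parameter $u$, or $0$ if there is no such step.
\end{lemma}

\begin{proof}
By (iii), (iv) and $\rho_*\lambda_{-q}(T^*_\rho)=1+q$ we have
\begin{equation}\label{eq:pp}
\rho_!\rho^*\phi\equiv(1+q)\phi.
\end{equation}
Let $Y=\rho(\OO_w)$. For $a\notin C$ the cover $L_a$ is pulled back from $Y$. Let $R$ be the quotient of $F_{k+1}\cap F_{k-1}^\perp$ by its radical. It is a bundle on $Y$ with a non-degenerate form, and the $v_a$ with $a,w(a)\in C$ are a basis of its fiber.

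\emph{Suppose $sws\neq w$.} Exchanging $w$ and $sws$ if necessary, assume $w(k)<w(k+1)$. Replacing $v_k$ by $v_k+cv_{k+1}$ changes no upper left rank of the Gram matrix, while swapping $v_k$ and $v_{k+1}$ gives a flag in $\OO_{sws}$. So each fiber of $\rho$ over $Y$ consists of an affine line in $\OO_w$ and one point of $\OO_{sws}$. If $w$ has a fixed point $a\in C$, then $R$ has rank one. Its cover of unit vectors pulls back to $L_a$ on $\OO_w$ and to $L_{s(a)}$ on $\OO_{sws}$. Thus for $\sigma^+=(w,J)$ and $\sigma^-=(sws,sJ)$ there is always a cover $L$ of $Y$ with $\rho^*[Y,L]=[\sigma^+]+[\sigma^-]$ and $\rho_![\sigma^-]=[Y,L]$. By \eqref{eq:pp},
\[
\theta[\sigma^-]\equiv[\sigma^+]+[\sigma^-],\qquad\theta[\sigma^+]\equiv q[\sigma^+]+q[\sigma^-].
\]

\emph{Suppose $sws=w$ in the skew-symmetric case.} Then $\OO_w=\rho^{-1}(Y)$, so $\theta[\sigma]\equiv(1+q)[\sigma]$.

\emph{Suppose $sws=w$ in the symmetric case.} Now $R\cong F_{k+1}/F_{k-1}$ is a quadratic plane. Exchanging $w$ and $ws$ if necessary, assume that $w$ fixes $k$ and $k+1$. In each fiber $\mathbb P(R)$ the two isotropic lines lie in $\OO_{ws}$, and the remaining $\C^*$ lies in $\OO_w$. So $L'=\OO_{ws}$ is a double cover of $Y$. Its pull-back to $\OO_{ws}$ is trivial. Its pull-back to $\OO_w$ is $L_kL_{k+1}$, by the map $(v_k,v_{k+1})\mapsto\langle v_k+\sqrt{-1}\,v_{k+1}\rangle$.

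Let $J$ be disjoint from $C$, let $L=\prod_{a\in J}L_a$, and put $\sigma_0=(w,J)$, $\sigma_2=(w,J\cup C)$, $\sigma'=(ws,J)$. Then
\[
\rho^*[Y,L]=[\sigma_0]+[\sigma'],\qquad\rho^*[Y,LL']=[\sigma_2]+[\sigma'].
\]
Also $\rho_![\sigma']=[Y,L]\times_Y([Y]+[Y,L'])\equiv[Y,L]+[Y,LL']$ by Lemma \ref{lem:cover}(a). With \eqref{eq:pp} this gives
\begin{align*}
\theta[\sigma']&\equiv2[\sigma']+[\sigma_0]+[\sigma_2],\\
\theta[\sigma_0]&\equiv q[\sigma_0]-[\sigma_2]+(q-1)[\sigma'],\\
\theta[\sigma_2]&\equiv q[\sigma_2]-[\sigma_0]+(q-1)[\sigma'].
\end{align*}
For $a\in C$ the restriction of $L_a$ to a fiber $\C^*$ is the conic of unit vectors in $R$, which is connected. So $\theta[(w,J\cup\{a\})]\equiv0$ by Lemma \ref{lem:cover}(b).

We have found $\theta[\tau]$ for every state $\tau$. Substituting in $(1-u)\theta+(u-q)$ produces the table.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
We move from the fixed flag $F^0$ with ordered basis $e_1,f_1,\ldots,e_n,f_n$ to the fixed flag $F^1$ with ordered basis $e_1,\ldots,e_n,f_1,\ldots,f_n$, and keep track of the local classes $\mS[\sigma]_F$.

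\emph{The start.} In the skew-symmetric case $F^0$ lies in the open orbit, which has $w=(12)(34)\cdots$. So $\mS[\sigma]_{F^0}$ is the initial weight of $\sigma$.

In the symmetric case define $\iota:\C^n\to\Fl$ by replacing each $e_i$ with $e_i+c_if_i$ in the basis of $F^0$. This map is equivariant if the coordinate $c_i$ has character $x_i^2$. Let $\Theta$ be the Gram matrix of the basis of $F^0$. The normal space of the $G$-orbit at $F^0$ is the space of symmetric matrices modulo those of the form $b^T\Theta+\Theta b$ with $b$ upper triangular. The latter are exactly the symmetric matrices whose $(e_i,e_i)$ entries vanish. Since $\beta(e_i+c_if_i,e_i+c_if_i)=2c_i$, the action map $G\times\C^n\to\Fl$ is smooth at $(1,0)$. It is equivariant when $T$ acts on $G$ by conjugation, and it pulls $[\sigma]$ back to $G\times\iota^*[\sigma]$. Applying \eqref{eq:smooth} twice, we get $\mS[\sigma]_{F^0}=\mS(\iota^*[\sigma])_0$.

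The involution of $\iota(c)$ swaps $2i-1$ and $2i$ if $c_i=0$, and fixes both otherwise. In the second case the unit vectors are $(e_i\pm c_if_i)/\sqrt{\pm2c_i}$, so $L_{2i-1}$ and $L_{2i}$ are both the cover $\sqrt{c_i}$. By Lemma \ref{lem:cover}(a) and (i), $\mC(\iota^*[\sigma])$ is a product of one-dimensional classes. These are
\[
\mC[\{0\}]=1-x_i^2,\qquad\mC[\C^*]=(1-q)x_i^2,\qquad\mC[\C^*,\sqrt{c_i}\,]=(1-q)x_i.
\]
For the last one, note that the squaring map $\C\to\C$ pushes the class $(1-q)x_i$ of $\C^*$ forward to $(1-q)x_i(1+x_i)$, and subtract $(1-q)x_i^2$. Therefore $\prod_i(1-qx_i^2)\cdot\mS[\sigma]_{F^0}$ is the initial weight of $\sigma$.

\emph{The steps.} For $j=2,\ldots,n$ in turn, move $e_j$ to the left past $f_{j-1},\ldots,f_1$. The exchange of $f_i$ and $e_j$ takes place at positions $k=i+j-1$ and $k+1$. Let $F$ and $F'$ be the flags before and after it. They are the two fixed points of a fiber of $\rho$, with cotangent characters $1/u$ and $u=x_ix_j$ respectively. By \eqref{eq:smooth} and \eqref{eq:loc},
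\[
\mS(\theta\phi)_F=\frac{1-qu}{1-u}\mS(\phi)_{F'}+\frac{q-u}{1-u}\mS(\phi)_F.
\]
Hence, by Lemma \ref{lem:hecke},
\[
(1-qu)\mS[\tau]_{F'}=\sum_\sigma\mathrm{wt}(\sigma\to\tau)\mS[\sigma]_F.
\]
After all the exchanges we find that $D_{[n]}\mS[\tau]_{F^1}$ is the total weight of the paths ending in $\tau$.

\emph{The end.} Each flag in the standard affine chart around $F^1$ has a unique adapted basis that is lower unitriangular with respect to the basis of $F^1$. Send the flag to the Gram matrix of the first $n$ vectors of this basis. This is an equivariant map to $V$ that takes $F^1$ to $0$. It is smooth at $F^1$, because the vectors $e_i+\sum_jc_{ji}f_j$ have Gram matrix $c\pm c^T$. The preimage of $\Omega_\pi$ is the part of the chart covered by the orbits $\OO_w$ for which $w$ has upper left corner $\pi$. The theorem follows from \eqref{eq:smooth}. \qed

\begin{remark}
For CSM classes the same proof works with constructible functions, and the sets $J$ are not needed. Put $a=a_i+a_j$; the operator of Lemma \ref{lem:hecke} becomes $a\theta+1-a$. If $sws\ne w$, a path stays at $w$ with weight $1$ or moves to $sws$ with weight $a$. If $w(k)=k+1$, it stays with weight $1+a$. If $w$ fixes $k$ and $k+1$, it stays with weight $1-a$ or moves to $ws$ with weight $2a$. In the symmetric case the initial weight has a factor $2a_i$ for a swapped pair and $1$ for a fixed pair.
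\end{remark}

\begin{remark}
In the skew-symmetric case, for $0<q,x_i<1$ the step weights divided by $1-qu$ are transition probabilities. So $\pi\mapsto\mS(\Omega_\pi)$ is a probability distribution; compare \cite{R} for SSM classes of rank loci. This fails in the symmetric case, since the class in Example \ref{ex:B} is negative for small $x_i$.
\end{remark}

\section{Future directions}\label{sec:fut}

Our sign theorem is a statement in cohomology, and its most direct K theory analogue is false. Let $G_\lambda$ be the Grothendieck polynomials in the variables $1-x_i$. For $n=2$ we have $G_1=1-x_1x_2$ and $G_1^2=G_2+G_{11}-G_{21}$, while $E^S_{[2]}=4G_{21}+\cdots$. So at $q=0$ Theorem \ref{thm:W} gives
\[
\mS(\Sigma^S_{2,1})=1-x_1^2x_2^2-E^S_{[2]}=2G_1-(G_2+G_{11})-3G_{21}+\cdots,
\]
which does not alternate. We do not know whether the Grothendieck expansion of $\mS(\Sigma^\wedge_{n,r})$ alternates for all $0\le q<1$. We have also not treated elliptic classes, for which it would be interesting to have an analogue of Theorem \ref{thm:Pf}.

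\end{document}
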